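\documentclass[10pt]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\DeclareFontFamily{U}{mathx}{}
\DeclareFontShape{U}{mathx}{m}{n}{<-> mathx10}{}
\DeclareSymbolFont{mathx}{U}{mathx}{m}{n}
\DeclareMathAccent{\widecheck}{0}{mathx}{"71}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
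\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tX}{\tilde X}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\HMto}{\widecheck{HM}}
\newcommand{\HMbar}{\overline{HM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Miyazawa's Invariant as a Lefschetz Number for Every Seifert Solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuhrman expressed Miyazawa's invariant $|\deg|$ of a 2-knot through a Lefschetz number on monopole Floer homology, provided that the knot bounds a rational homology ball. We prove a formula valid for every Seifert solid, and hence for every 2-knot. It is a special case of a formula for the real degree of a closed 4-manifold cut along a non-separating hypersurface. As applications, we compute $|\deg|$ for all Cappell--Shaneson 2-knots and show that the invariant of a homology $S^1\times S^3$ can depend on the orientation.
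\end{abstract}

\maketitle

\section{Introduction}

Miyazawa's invariant $|\deg(\cS)|$ of a smooth 2-knot $\cS\subset S^4$ counts real Seiberg--Witten solutions on the double branched cover \cite{miyazawa}. It can also be read off from the homology $S^1\times S^3$, call it $X$, obtained by surgery on $\cS$: it equals the corresponding count $|\deg(\tX)|$ on the double cover of $X$, for the real $\spinc$ structure induced by a spin structure \cite[Proposition~7.3]{mpt}.

A Seifert solid for $\cS$ closes up to a hypersurface $Y\subset X$, and cutting along $Y$ gives a spin cobordism $W:Y\to Y$. When $Y$ is a rational homology sphere, Kuhrman \cite[Theorem~1]{kuhrman} proved that
\begin{equation}\label{eq:kuhrman}
|\deg(\tX)|=\big|1+2\Tr\big(\jmath_*(W_*-1)\mid HM(Y,\fs)\big)\big|.
\end{equation}
Here $\fs$ is the induced $\spinc$ structure, $HM$ is reduced monopole Floer homology, $\jmath_*$ is conjugation and $\Tr$ is the Lefschetz number. The hypothesis on $Y$ is restrictive. It forces the rational Alexander module of $\cS$ to vanish, which already fails for the spun trefoil. We remove it.

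Two new ingredients appear when $b_1(Y)>0$. Let $r_-,r_+:H^1(W;\Z)\to H^1(Y;\Z)$ be the restrictions to the incoming and outgoing ends, and put
\[
G=\coker(r_-+r_+).
\]
Each character $\chi:G\to U(1)$ defines a rank one local system $\Gamma_\chi$ on the configuration space of $Y$, and $\jmath_*W_*$ is an endomorphism of Floer homology with these coefficients. The second ingredient is the finite-dimensional space spanned by the bottoms of the towers,
\[
K(Y,\fs)=\ker U\cap\im\big(i_*:\HMbar(Y,\fs;\C)\to\HMto(Y,\fs;\C)\big).
\]

\begin{theorem}\label{thm:knots}
Let $X$ be a homology $S^1\times S^3$, and let $Y\subset X$ be any closed connected oriented hypersurface generating $H_3(X;\Z)$. Then $G$ is finite and
\[
|\deg(\tX)|=\frac1{|G|}\,\Big|\Tr\big(\jmath_*W_*\mid K(Y,\fs)\big)+2\sum_{\chi}\Tr\big(\jmath_*W_*\mid HM(Y,\fs;\Gamma_\chi)\big)\Big|,
\]
where the sum is over all characters of $G$. The formula thus computes $|\deg(\cS)|$ for every 2-knot $\cS$ from any of its Seifert solids.
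\end{theorem}

For $b_1(Y)=0$ this reduces to \eqref{eq:kuhrman}; see Remark~\ref{rmk:recover}. The average over characters is there because $\tX$ usually carries several real $\spinc$ structures which agree on $W$. They form an orbit $\{\ft+g\}$ of $G$, and the individual Lefschetz numbers are the Fourier coefficients of their degrees. In this form the statement does not need $X$ to have the homology of $S^1\times S^3$. Define $K(Y,\fs;\Gamma_\chi)$ as above using local coefficients, and set
\begin{equation}\label{eq:L}
L(\chi)=\Tr\big(\jmath_*W_*\mid K(Y,\fs;\Gamma_\chi)\big)+2\Tr\big(\jmath_*W_*\mid HM(Y,\fs;\Gamma_\chi)\big).
\end{equation}

\begin{theorem}\label{thm:general}
Let $X$ be a closed connected oriented 4-manifold, $Y\subset X$ a closed connected oriented non-separating hypersurface, and $\tX\to X$ the double cover dual to $Y$. Assume that $H^1(\tX;\R)$ has no anti-invariant part. Let $\ft$ be a real $spin^c$ structure on $\tX$ whose moduli space has virtual dimension zero and whose restriction $\fs$ to $Y$ is torsion. Then only finitely many of the degrees $\deg(\tX,\ft+g)$ are non-zero, and their signs can be fixed so that
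\[
\sum_{g\in G}\chi(g)\deg(\tX,\ft+g)=L(\chi)\qquad\text{for every character }\chi:G\to U(1).
\]
\end{theorem}

The conditions on $H^1$ and on the dimension are the ones under which Miyazawa's degree is defined as a number. We do not treat non-torsion $\fs$. On a homology $S^1\times S^3$, every real $\spinc$ structure satisfies all the hypotheses.

We give two applications, neither of which is covered by \eqref{eq:kuhrman}.

\begin{corollary}\label{cor:cs}
Let $X$ be the mapping torus of a matrix $A\in SL_3(\Z)$ with $\det(A-1)=\pm1$ acting on $T^3$. This is the surgery on a Cappell--Shaneson 2-knot. Then
\[
|\deg(\tX)|=\begin{cases}1&\text{if }\det(1+A)>0,\\ 3&\text{if }\det(1+A)<0.\end{cases}
\]
Every other real $spin^c$ structure on $\tX$ has degree $\pm1$.
\end{corollary}

\begin{corollary}\label{cor:mirror}
There is a homology $S^1\times S^3$ with $|\deg(\tX)|=3$ and $|\deg(-\tX)|=1$. It is the surgery on a fibered 2-knot in a homotopy 4-sphere.
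\end{corollary}

Since $HM(T^3,\fs;\C)=0$, Corollary~\ref{cor:cs} shows that \eqref{eq:kuhrman} is false as it stands when $b_1(Y)>0$. The case $\det(1+A)=-1$ of the corollary is due to Kang--Park--Taniguchi \cite{kpt}. For other knots outside the range of \eqref{eq:kuhrman}, there are Miyazawa's calculation for twist-roll-spins \cite{miyazawa} and Kuhrman's theorem that $|\deg|$ is a 0-concordance invariant \cite{tubing}.

The idea of computing $|\deg|$ as a trace of $\jmath_*W_*$ is Kuhrman's. It builds on the Lefschetz formulas of Fr\o yshov \cite{froyshov} and Lin--Ruberman--Saveliev \cite{lrs} for ordinary Seiberg--Witten invariants, which are also stated for rational homology spheres. We stretch the neck as they do, but for $b_1(Y)>0$ the reducibles can no longer be kept apart from the irreducibles. Three things are needed to deal with this.

First, irreducible solutions can converge to broken solutions with a boundary-obstructed piece. We count these by adapting the gluing of Kronheimer--Mrowka \cite{km} to a non-separating neck. Second, the sign of each reducible solution must be matched with a Floer-theoretic sign. We do this with a family of weighted Dirac operators, in the spirit of Mrowka--Ruberman--Saveliev \cite{mrs}. Third, the towers carry differentials, so passing from chains to homology requires an argument. We use the Floer theory of \cite{km} throughout, and no $\mathrm{Pin}(2)$-equivariant perturbations.

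Sections~\ref{sec:prelim} and~\ref{sec:floer} set up the two sides of the formula, Section~\ref{sec:counts} compares them, and Section~\ref{sec:examples} proves the corollaries.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:examples}, $X$, $Y$ and $\ft$ are as in Theorem~\ref{thm:general}. Let $\ell$ be the local system on $X$ with fiber $\Z$ associated with $\tX$. We write $b_1^\ell$ and $b_+^\ell$ for the Betti numbers with coefficients in $\ell\otimes\R$, so $b_1^\ell=0$.

\subsection{Real $\mathbf{spin^c}$ Structures Cut Along a Hypersurface}

The cover $\tX$ consists of two copies of $W$, and a real object on $\tX$ is determined by its restriction to one of them; this is Nakamura's $\mathrm{spin}^{c-}$ point of view \cite{nakamura}. A real $\spinc$ structure is therefore a pair $\ft=(\fs_W,J)$. Here $\fs_W$ is a $\spinc$ structure on $W$, and $J$ is an antilinear isometry from its spinor bundle on the outgoing end to its spinor bundle on the incoming end, commuting with Clifford multiplication. Let $\fs$ be the restriction of $\fs_W$ to the incoming end. A real configuration is a configuration on $W$ whose two ends are matched by $J$. When $X$ is spin we may take $J$ to be the quaternion $j$, and this gives the structure $\ft_0$ used to define $|\deg(\tX)|$.

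With $\fs_W$ fixed, any other choice of $J$ has the form $u^{-1}J$ with $u:Y\to S^1$. An automorphism $v$ of $\fs_W$ with boundary values $v_\pm$ changes $J$ to $v_-v_+J$. So the isomorphism class of $(\fs_W,u^{-1}J)$ is determined by the class $g\in G$ of $u$, and we denote it by $\ft+g$. The exact sequence
\[
0\to\Z/2\to H^1(X;\ell)\to H^1(W;\Z)\xrightarrow{r_-+r_+}H^1(Y;\Z)\to H^2(X;\ell)
\]
shows that $H^1(X;\ell)=\Z/2$. It also embeds $G$ in $H^2(X;\ell)$, the group which acts simply transitively on real $\spinc$ structures.

Suppose that $X$ is a homology $S^1\times S^3$. The groups $H^1(X;\ell)$ and $H^4(X;\ell)$ each contain 2-torsion, and by universal coefficients this accounts for all four dimensions of $H^*(X;\Z/2)$. Hence $H^*(X;\ell)$ is finite and $H^2(X;\ell)$ has odd order. It follows that $G$ is finite, that the hypotheses of Theorem~\ref{thm:general} hold for all $\ft$, and that $\ft_0$ is the only self-conjugate real $\spinc$ structure.

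\subsection{The Degree}\label{ss:degree}

The real gauge group has two components, those of $1$ and $-1$. The solutions modulo the identity component form the \emph{framed} moduli space. It is the compact zero set of a Fredholm map on a Coulomb slice, of index $d-b_+^\ell$, where $d$ is the index of the real Dirac operator. By hypothesis $d=b_+^\ell$. The signed count of zeros is $\deg(\tX,\ft)$, and its overall sign depends on an orientation of the determinant line \cite{miyazawa,baraglia}. The count is unchanged when we add tame perturbations supported near $Y$, since the usual compactness estimates hold along a path of such perturbations \cite[\S\S10.7, 24.5]{km}.

Deforming the matching condition on $\partial W$ to a spectral boundary condition makes the Dirac operator complex linear, so $d$ is even. Thus $-1$ preserves the orientation of the determinant line, and each gauge class of irreducible solutions is counted twice with the same sign. If $b_+^\ell=0$, the unperturbed equations have exactly one reducible solution and the degree is odd.

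\section{Monopole Floer Homology with Local Coefficients}\label{sec:floer}

\subsection{Perturbations and Moduli Spaces}\label{ss:moduli}

We recall what we need from \cite{km}. The blown-up configuration space $\cB^\sigma(Y)$ is the quotient of the space $\cC^\sigma(Y)$ of triples $(B,s,\psi)$, with $s\geq0$ and $\|\psi\|=1$, by the free action of the gauge group. Fix a metric and an admissible perturbation $\fq$ on $(Y,\fs)$.

The map $J$ induces a diffeomorphism $\jmath$ from the configuration space of the outgoing end of $W$ to that of the incoming end, and $\jmath$ preserves the Seiberg--Witten flow. We use the perturbation $\fq$ on the incoming end and $\jmath^*\fq$ on the outgoing end. \emph{From now on we identify the two ends by $\jmath$}, so that they have the same critical points and trajectories. Let $W_\infty$ be $W$ with cylindrical ends attached, and choose a perturbation in the collars of $W$ making all its moduli spaces regular.

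Critical points are irreducible ($o$), boundary-stable ($s$) or boundary-unstable ($u$). There are finitely many irreducible ones. The others lie over finitely many reducible critical points $\alpha$ of the unblown-up, or \emph{downstairs}, flow. Over $\alpha$ lies a tower $\fa_i$, $i\in\Z$, indexed by the eigenvalues
\[
\dots<\lambda_{-1}<0<\lambda_0<\lambda_1<\cdots
\]
of the perturbed Dirac operator, and $\fa_i$ is boundary-stable exactly when $i\geq0$.

Since $\fs$ is torsion, critical points have a grading $\gr\in\Z$, which we choose to lift the canonical mod 2 grading. We have $\gr\fa_{i+1}=\gr\fa_i+2$ for $i\geq0$. The index of a solution from $\fa$ to $\fb$ on the cylinder is $\gr\fa-\gr\fb$. The same formula holds on $W_\infty$, because for $\fa=\fb$ the index is the virtual dimension of the real moduli space, which is zero. In both cases the moduli spaces have the following properties \cite[\S\S14.5, 24.4]{km}.
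\begin{itemize}
\item The dimension is the index, except in the \emph{boundary-obstructed} case, where $\fa$ is boundary-stable and $\fb$ is boundary-unstable. Then it is the index plus one.
\item If $\fa$ is boundary-stable or $\fb$ is boundary-unstable, all solutions are reducible.
\item If $\fa$ is boundary-unstable and $\fb$ is boundary-stable, the reducible solutions form the boundary of the moduli space.
\end{itemize}

\subsection{The Map $\jmath_*W_*$}

Regard a character $\chi$ of $G$ as a character of the gauge group of $Y$. Let $\Gamma_\chi$ be the quotient of $\cC^\sigma(Y)\times\C$ by $(u\cdot x,z)\sim(x,\chi(u)z)$. Since $\chi(v_-)=\bar\chi(v_+)$ for every gauge transformation $v$ of $W$, the cobordism induces a map from coefficients $\Gamma_\chi$ to coefficients $\Gamma_{\bar\chi}$ \cite[\S23.3]{km}. Since $J$ is antilinear, $\jmath$ takes $\Gamma_{\bar\chi}$ back to $\Gamma_\chi$.

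Each critical point has a two-element orientation set $O(\fa)$. The Dirac operators have no spectral flow around loops, as $\fs$ is torsion, so $\jmath$ acts on these sets compatibly with the orientations of moduli spaces \cite[\S25.5]{km}. This action and the homology orientation of $W$ are each unique up to one global sign. We fix them once, for all $\chi$.

We obtain degree zero chain endomorphisms $\check F$ and $\bar F$ of the complexes $\check C=C^o\oplus C^s$ and $\bar C=C^s\oplus C^u$ with coefficients $\Gamma_\chi$. We write $F=\jmath_*W_*$ for the induced maps. They commute with $i_*$, so $F$ acts on $HM=\coker i_*$. They anticommute with $U$, since $\jmath$ changes the sign of the class defining $U$. In the notation of \cite[\S25.3]{km},
\begin{equation}\label{eq:F}
\check F=\begin{bmatrix}m^o_o&-m^u_o\bar\partial^s_u-\partial^u_o\bar m^s_u\\[2pt] m^o_s&\bar m^s_s-m^u_s\bar\partial^s_u-\partial^u_s\bar m^s_u\end{bmatrix},
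\end{equation}
where $m$ counts solutions on $W_\infty$, $\partial$ counts trajectories, and a bar indicates reducibles.

\begin{definition}
A \emph{cycle} is a solution $w$ on $W_\infty$ followed by a possibly empty broken trajectory which ends at the initial point of $w$. Lift its pieces successively to $\cC^\sigma(Y)$. If the lift starts at $x$ and ends at $u\cdot x$, the \emph{class} of the cycle is $[u]\in G$.
\end{definition}

\begin{lemma}\label{lem:cycles}
Every cycle is of one of the following types.
\begin{itemize}
\item[(o)] A single solution from an irreducible critical point $\fa$ to itself.
\item[(r)] A single reducible solution from a reducible critical point $\fa$ to itself.
\item[(b)] A reducible piece from a boundary-stable $\fa$ to a boundary-unstable $\fb$, together with an irreducible piece from $\fb$ to $\fa$. One piece lies on $W_\infty$ and the other is an unbroken trajectory.
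\end{itemize}
All the pieces are rigid, and there are finitely many cycles of types \textup{(o)} and \textup{(b)}.
\end{lemma}

\begin{proof}
The indices of the pieces add up to zero. A non-constant trajectory has index at least $1$, or at least $0$ if it is boundary-obstructed. The piece $w$ has index at least $0$, or at least $-1$ if it is boundary-obstructed.

Suppose $w$ has index $0$. Then all the trajectories are boundary-obstructed of index $0$, and two such cannot be consecutive. If there is none, we have type (o) or (r). If there is one, $w$ is a rigid solution from a boundary-unstable to a boundary-stable point, so it is irreducible and we have type (b).

Suppose $w$ has index $-1$. The first trajectory starts at a boundary-unstable point and the last ends at a boundary-stable point, so neither is obstructed. The total index of the trajectories is $1$, so there is only one. It is rigid, hence irreducible, and we again have type (b).

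Only finitely many pairs $\fa,\fb$ as in (b) have gradings differing by at most one, and there are finitely many rigid solutions between two given critical points \cite[\S\S16.1, 24.6]{km}. This gives finiteness.
\end{proof}

We say that the cycle is \emph{based} at the point called $\fa$ in the lemma. The cycles based at irreducible or boundary-stable points are exactly the terms of the diagonal entries of \eqref{eq:F}. Such a cycle $c$, of class $g_c$, contributes $\pm\chi(g_c)$, where the sign includes any minus sign displayed in \eqref{eq:F}. Let $\epsilon(c)$ be this sign multiplied by $(-1)^{\gr\fa}$.

Let $\cI$ be the set of cycles of types (o) and (b). Let $\cR$ be the finite set of cycles of type (r) based at the lowest boundary-stable point $\fa_0$ of some tower.

\subsection{The Lefschetz Number at the Chain Level}

The downstairs reducible critical points have a relative index $\ind\alpha\in\Z$, defined by the connection part of the Hessian. Downstairs reducible moduli spaces are regular: every solution lifts to the blow-up for a suitable choice of eigenvalues, and there the linearization is block triangular. The moduli space from $\alpha$ to $\beta$ has dimension
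\begin{equation}\label{eq:dim}
\ind\alpha-\ind\beta\ \text{ on the cylinder},\qquad \ind\alpha-\ind\beta-b_+^\ell\ \text{ on }W_\infty.
\end{equation}
The constant in the second formula is found by taking $\alpha=\beta$ and closing up, since $d^*+d^+$ with coefficients in $\ell$ has index $-b_+^\ell$.

Filter $\bar C$ by $\ind$. By \eqref{eq:dim}, $\bar F$ does not increase the filtration. The differential $\bar\partial$ strictly lowers it, because two generators in the same tower have degrees of the same parity. Let $B_k\subset\bar C_k$ denote the boundaries.

\begin{lemma}\label{lem:alternate}
The diagonal entries of $\bar F$ at $\fa_{i+1}$ and $\fa_i$ are opposite for all $i\geq0$, and $\tr(\bar F\mid B_{k+2})=-\tr(\bar F\mid B_k)$ for all $k$.
\end{lemma}

\begin{proof}
The map $U$ is induced by a chain map $\bar U$, defined by evaluating a cocycle on reducible moduli spaces of the translation-invariant equations on the cylinder. It is therefore filtered. The part which preserves the index comes from trajectories within a tower, and it sends $\fa_{i+1}$ to $\pm\fa_i$. So $\bar U$ is a filtered isomorphism with filtered inverse.

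Apply the composition law \cite[\S26.2]{km} to this cylinder attached at either end of $W$. It gives
\[
\bar F\bar U+\bar U\bar F=\bar\partial H+H\bar\partial .
\]
Attaching the cylinder does not change the equations on $W_\infty$. The entries of $H$ are thus again evaluations of cochains on the moduli spaces above, and $H$ is filtered. Hence $\bar U^{-1}\bar F\bar U+\bar F$ strictly lowers the filtration. Its diagonal entries vanish, which is the first claim. It is nilpotent in each degree and preserves $B_{k+2}=\bar U^{-1}B_k$, so its trace on this subspace vanishes. This is the second claim.
\end{proof}

\begin{proposition}\label{prop:algebra}
We have $\displaystyle L(\chi)=\sum_{c\in\cR}\epsilon(c)\chi(g_c)+2\sum_{c\in\cI}\epsilon(c)\chi(g_c)$.
\end{proposition}

\begin{proof}
Let $V$ be a graded space with an endomorphism, bounded below and finite-dimensional in each degree. For large $N$ put
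\[
\Sigma(V)=\sum_{k\leq N}(-1)^k\tr(V_k)+\sum_{k\leq N+2}(-1)^k\tr(V_k).
\]
This is additive in short exact sequences, and it is twice the Lefschetz number if $V$ is finite-dimensional.

Let $I=\im i_*$. Since $U$ is invertible on $\HMbar$, there are exact sequences $0\to K_k\to I_k\xrightarrow{U}I_{k-2}\to0$. As $U$ anticommutes with $F$, we get $\tr(I_k)+\tr(I_{k-2})=\tr(K_k)$. So $\Sigma(I)=\Tr(F\mid K)$, and $\Sigma(\HMto)=L(\chi)$.

In large degrees, $(\check C,\check F)$ coincides with $(\bar C,\bar F)$. By the Hopf trace formula and Lemma~\ref{lem:alternate},
\[
\Sigma(\check C)-\Sigma(\HMto)=(-1)^N\big(\tr(\bar F\mid B_N)+\tr(\bar F\mid B_{N+2})\big)=0 .
\]
Finally, compute $\Sigma(\check C)$ from \eqref{eq:F}. Each cycle in $\cI$ is counted twice. In each tower, the diagonal entries of $\bar m^s_s$ form an alternating sequence $a,-a,a,\dots$, and $\Sigma$ adds two consecutive partial sums of it. The result is $a$, the entry at $\fa_0$.
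\end{proof}

\begin{remark}
The exact sequence of $U$ acting on all of $\HMto$ gives, in the same way, $L(\chi)=\Tr(F\mid\ker U)+\Tr(F\mid\coker U)$. So $L(\chi)$ is a Lefschetz number on the homology $\widetilde{HM}$ of the mapping cone of $U$.
\end{remark}

\section{Solution Counts and Lefschetz Numbers}\label{sec:counts}

Let $W_T$ be $W$ with a neck $[0,T]\times Y$ attached to its outgoing end, and let $X_T$ be obtained by gluing the two ends of $W_T$. The perturbations of Subsection~\ref{ss:moduli} define perturbed real equations on $X_T$. We may assume that $W$ has collars of length $2$ on which the equations are translation invariant, so that the coordinate $t$ on the neck extends to $[-2,T+2]$.

A blown-up configuration $(A,s,\phi)$ on $W_T$ is \emph{closed} if the boundary spinors $\phi_-$ and $\phi_+$ are non-zero and its two boundary values agree in $\cB^\sigma(Y)$. It has a class $g\in G$, defined as for cycles, and an \emph{exponent}
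\[
\tau=\log\big(\|\phi_-\|/\|\phi_+\|\big).
\]
The matching of the $s$-coordinates says that $s\tau=0$. Thus the irreducible closed solutions of class $g$ have exponent zero, and up to gauge they are the irreducible real solutions for $\ft+g$. A reducible closed solution consists of a reducible real solution $A$ and a harmonic spinor which closes up after multiplication by $e^\tau$.

Fix $g\in G$. In this section $T$ is taken large depending on $g$.

\subsection{Compactness and Gluing}

There is a function $\Lambda$ on $\cB^\sigma(Y)$, equal to $\lambda_i$ at $\fa_i$, such that $\frac{d}{dt}\log\|\phi(t)\|=-\Lambda(t)$ along solutions on a cylinder. We use the following results of \cite[\S\S16.2--16.3, Theorem~24.5.2, \S26.1]{km}. They concern a sequence of solutions of bounded energy, either on $W$ or on cylinders of growing length. Convergence is away from the boundary, and on cylinders the limit is a broken trajectory.
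\begin{itemize}
\item[(C1)] A subsequence converges downstairs.
\item[(C2)] On cylinders, $\int\max(\dot\Lambda,0)\,dt$ is bounded along this subsequence.
\item[(C3)] If $\Lambda$ is bounded above at the incoming end and bounded below at the outgoing end, a subsequence converges in the blow-up.
\end{itemize}
On a closed-up neck, the bounds required by (C3) have to be proved.

\begin{proposition}\label{prop:compact}
Let $T_n\to\infty$, and let $x_n$ be closed solutions of class $g$ on $W_{T_n}$ with exponents $0\leq\tau_n\leq CT_n$. Then a subsequence converges to a cycle of class $g$. If the cycle has type \textup{(o)} or \textup{(b)}, then $x_n$ is irreducible for large $n$. If it has type \textup{(r)}, then it is based at a boundary-stable point $\fa_i$, the $x_n$ are reducible, and $\tau_n/T_n\to\lambda_i$.
\end{proposition}

\begin{proof}
The boundary terms in the topological energy of a closed solution cancel, so this energy is independent of $n$. The energy on the neck is non-negative, and the energy on $W$ is bounded below \cite[\S24.5]{km}. So both are bounded, and we may assume that the conclusions of (C1) and (C2) hold.

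We claim that there are $t_n\in[0,T_n]$ with $\Lambda(t_n)$ bounded. Put $c_n=\tau_n/T_n\in[0,C]$. If $\Lambda$ takes the value $c_n$ somewhere on the neck for infinitely many $n$, we are done. Otherwise $e^{c_nt}\|\phi_n(t)\|$ is monotone on $[0,T_n]$. The spinor equal to $\phi_n$ on $W$ and to $e^{c_nt}\phi_n$ on the neck closes up on $X_{T_n}$. Normalize it to have $L^2$ norm one on the union $W'$ of $W$ and the two adjacent unit segments of the neck. By monotonicity, its norm on every unit segment of the neck is at most one. Removing the factors $e^{c_nt}$ and $e^{c_n(t-T_n)}$ on the two sides of $W$, we obtain solutions of linear Dirac equations which are bounded in $L^2_{\mathrm{loc}}(W_\infty)$. The coefficients of these equations converge by (C1). By elliptic estimates, a subsequence converges to a solution which is non-zero on $W'$. By unique continuation the limit is non-zero on the slice $t=0$, so $\Lambda(0)$ is bounded. This proves the claim.

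By (C2), $\Lambda$ is bounded below on $[0,t_n]$ and bounded above on $[t_n,T_n]$. The slice $t=0$ is the outgoing end of $W$ and $t=T_n$ is the incoming end, so (C3) applies on $W$. Convergence on $W$ bounds $\Lambda$ at $t=-1$ and $t=T_n+1$, and then (C3) applies on the neck. The limit is a cycle of class $g$.

A limit with an irreducible piece forces $x_n$ to be irreducible. If the limit has type (r) and is based at $\fa_i$, then
\[
\tau_n=\int_0^{T_n}\Lambda\,dt+O(1)=\lambda_iT_n+o(T_n).
\]
Since $\lambda_i\neq0$ and $\tau_n\geq0$, we get $\lambda_i>0$ and $\tau_n>0$. So $x_n$ is reducible.
\end{proof}

For gluing we work in the double of $\cB^\sigma(Y)$, in which $s$ may have either sign. Solutions on a compact piece form a Hilbert manifold. Regularity of a moduli space means that the restriction map from this manifold to the boundary is transverse to the relevant stable and unstable manifolds; in the boundary-obstructed case this is required only within the reducible locus \cite[\S\S17.3, 19.1, 24.3--24.4]{km}. Long necks are described by \cite[Theorem~18.2.1 and \S19.3]{km}:
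\begin{itemize}
\item[(G)] The solutions on $[0,S]\times Y$ which stay near a given critical point are parametrized by a ball independent of $S$. As $S\to\infty$, the maps sending a point of the ball to the pair of boundary values converge in $C^\infty_{\mathrm{loc}}$ to a parametrization of the product of the local stable and unstable manifolds.
\end{itemize}

\begin{lemma}\label{lem:glue1}
Let $c$ be a cycle of type \textup{(o)} or \textup{(r)}. For large $T$ there is exactly one closed solution near $c$. It is non-degenerate, and it is reducible if $c$ has type \textup{(r)}.
\end{lemma}

\begin{proof}
Cut into a compact piece containing $W$ and a neck of length $S$, parametrize the neck by (G), and require the boundary values to match at both interfaces. For $S=\infty$ these are the equations defining the moduli space from $\fa$ to $\fa$ on $W_\infty$. That space is unobstructed and regular of dimension zero, so the implicit function theorem applies. In type (r), uniqueness shows that the solution is fixed by $s\mapsto-s$.
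\end{proof}

\begin{lemma}\label{lem:glue2}
Let $c$ be a cycle of type \textup{(b)}. For large $T$, the closed solutions near $c$ are the zeros of a real function $\delta$ on a compact interval, which is negative at one end and positive at the other. This function is a finite-dimensional reduction of the equations.
\end{lemma}

\begin{proof}
Let $x_1$ be the reducible piece, from $\fa$ to $\fb$, and $x_2$ the irreducible piece. Truncate both to compact pieces whose ends are close to the critical points. On the piece which is a trajectory, impose a centering condition transverse to translation. Join the pieces by necks of lengths $S_\fa,S_\fb\in[S_0,\infty]$, parametrized by (G). Require the boundary values to match at all four interfaces, with one exception: at the incoming end of $x_1$, the coordinate $s$ may jump up by an unknown $\delta\in\R$. This is the device of \cite[\S19.4]{km}.

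For $S_\fa=S_\fb=\infty$ the system splits into one system for each piece. The linearization for $x_2$ is invertible by regularity, and so is the linearization for $x_1$ in the reducible directions. In the normal direction along $x_1$ there is one free parameter $\dot s$. The unstable manifold of $\fa$ and the stable manifold of $\fb$ lie in $\{s=0\}$, so the two matching conditions say that $\dot\delta$ is a positive multiple of $\dot s$ and that $\dot s=0$. The whole linearization is therefore invertible. For $S_0$ large, the implicit function theorem gives a unique nearby solution for each pair of lengths, and so a continuous function $\delta(S_\fa,S_\fb)$.

The sign of $s$ is constant along each compact piece and each finite neck, and it is positive near $x_2$. Suppose $S_\fa=\infty$ and $S_\fb<\infty$. Just before the jump we are on the unstable manifold of $\fa$, so $s=0$. Just after it we are connected to $x_2$ through finite necks, so $s>0$. The reverse holds when the two lengths are interchanged. Thus
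\begin{equation}\label{eq:delta}
\delta(\infty,S_\fb)>0\quad(S_\fb<\infty),\qquad \delta(S_\fa,\infty)<0\quad(S_\fa<\infty).
\end{equation}
Fixing $T$ fixes $S_\fa+S_\fb$, which leaves a compact interval of pairs of lengths. For large $T$, \eqref{eq:delta} shows that $\delta$ passes from negative to positive along this interval as $S_\fb$ decreases. A closed solution near $c$ determines $S_\fb$ uniquely and transversally through the centering condition. All the other unknowns were eliminated using invertible linearizations. So $\delta=0$ is a reduction of the equations for closed solutions near $c$.
\end{proof}

\subsection{Comparing Signs}

Let $\cZ_g$ be the space of gauge classes of closed configurations of class $g$. For $x\in\cZ_g$, let $Q_x$ be the Fredholm operator given by the linearized equations, gauge fixing and the linearized matching condition. When $x$ is irreducible, $Q_x$ has the same determinant line as the linearized real equations on $X_T$. Rescaling spinors along the neck retracts $\cZ_g$ onto $\{\tau=0\}$, which is the blow-up of the real configuration space of $\ft+g$. By Subsection~\ref{ss:degree}, $\cZ_g$ is connected, $\det Q$ is orientable over it, and a choice of orientation fixes the sign of $\deg(\tX,\ft+g)$.

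Suppose that the boundary value of $x$ is a critical point $\fa$. Split the linearized matching condition according to the positive and negative spectral subspaces at $\fa$, and scale down the terms which couple the two ends. This deforms $Q_x$ through Fredholm operators to the operator with spectral boundary conditions. Orientations of the latter correspond to bijections $O(\fa)\to O(\fa)$ \cite[\S25.2]{km}. Let $o_x$ be the orientation of $\det Q_x$ corresponding to the identity. The next lemma is the usual source of signs in a Lefschetz number; compare \cite{froyshov,lrs}.

\begin{lemma}\label{lem:orient}
There is an orientation of $\det Q$ over $\cZ_g$ which equals $(-1)^{\gr\fa}o_x$ at every such $x$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ have boundary values $\fa$ and $\fa'$. Up to homotopy relative to the boundary, $x$ is a concatenation $\zeta*y$, where $\zeta$ is a path from $\fa$ to $\fa'$ and $y$ is a configuration on $W$ from $\fa'$ to $\fa$. Changing $\zeta$ by a loop changes $y*\zeta$ by inserting that loop at one end and its inverse at the other. The orbits of this action of $H^1(Y;\Z)$ on relative homotopy classes are exactly the elements of $G$. So we may assume that $x'=y*\zeta$.

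Sliding $\zeta$ around the neck joins $x$ to $x'$ in $\cZ_g$, and along this path the determinant line is the product of the lines of $\zeta$ and $y$. Choose orientations $o_\zeta$ and $o_y$ corresponding to mutually inverse bijections between $O(\fa)$ and $O(\fa')$. The composition law for orientations gives $o_x=o_\zeta\otimes o_y$ and $o_{x'}=o_y\otimes o_\zeta$. The homology orientation contributes no sign, because the mod 2 degree of $W$ is that of the even number $b_+^\ell$. The two operators have indices $\pm(\gr\fa-\gr\fa')$, so interchanging them gives the sign $(-1)^{\gr\fa-\gr\fa'}$.
\end{proof}

We use this orientation from now on.

\begin{lemma}\label{lem:local}
Let $c$ be a cycle of class $g$ based at an irreducible or boundary-stable point $\fa$. For large $T$, the signed count of closed solutions near $c$ is $\epsilon(c)$.
\end{lemma}

Here degenerate zeros are counted by their local degree.

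\begin{proof}
By Lemma~\ref{lem:orient}, we must show that the count with respect to $o_x$ is the sign with which $c$ appears in \eqref{eq:F}. In types (o) and (r), the operator on $W_\infty$ is invertible. For a long neck, the deformation defining $o_x$ then passes through invertible operators, and the claim follows.

In type (b), consider the direct sum of the operators of the two pieces. Its kernel is the line given by translating the trajectory, and its cokernel is the line given by the jump $\delta$. Orient the kernel by the direction in which $S_\fb$ decreases, and the cokernel by $\delta$. This orients the determinant line of the chain from $\fa$ to $\fa$, and so defines a bijection $O(\fa)\to O(\fa)$, that is, a sign $\kappa$. With these orientations, the function $\delta$ of Lemma~\ref{lem:glue2} has degree $+1$. So the count with respect to $o_x$ is $\kappa$.

It remains to identify $\kappa$ with the sign of $c$ in $-m^u_s\bar\partial^s_u-\partial^u_s\bar m^s_u$. This is the orientation calculation made in the proof of the composition law \cite[\S\S26.1--26.2]{km}. There the chain is not closed up. Instead it is preceded by a rigid irreducible solution $w'$ on another cobordism, ending at $\fa$. The calculation shows that the solutions obtained by gluing along a long separating neck have signed count equal to the sign of $w'$ times the sign of the chain in \eqref{eq:F}. It is a calculation with determinant lines, in which $w'$ enters only through its invertible linearization, so it does not matter whether such a $w'$ actually exists.

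That count can also be made as in Lemma~\ref{lem:glue2}, with the same kernel, the same cokernel and the same inequalities \eqref{eq:delta}. If the reducible piece is the trajectory, the separating neck fixes $S_\fa+S_\fb$, as before. If the reducible piece lies on $W_\infty$, it fixes a large $S_\fa$, and $S_\fb$ ranges over $[S_0,\infty]$. In both cases $\delta$ passes from negative to positive as $S_\fb$ decreases. The count is therefore the sign of $w'$ times $\kappa$, and comparing the two answers proves the claim.
\end{proof}

The closed solutions of type (r) have non-zero exponent, so they are not themselves real monopoles. The lowest ones nevertheless record the signs of the reducible real monopoles.

\begin{proposition}\label{prop:reducibles}
For large $T$, the reducible real solutions for $\ft+g$ are non-degenerate points of the framed moduli space. They are in bijection with the cycles $c\in\cR$ of class $g$, and the solution corresponding to $c$ has sign $\epsilon(c)$.
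\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:compact} and Lemma~\ref{lem:glue1} with the spinor omitted; only (C1) and (G) are then needed. By \eqref{eq:dim}, if $b_+^\ell>0$ there are no reducible real solutions and $\cR$ is empty. So assume that $b_+^\ell=d=0$. Then \eqref{eq:dim} excludes breaking, and the reducible real solutions $A$ correspond bijectively to the downstairs reducible solutions of class $g$ on $W_\infty$ from some $\alpha$ to itself. The connection part of the linearization at each $A$ is invertible.

Each such downstairs solution lifts to exactly one cycle in $\cR$. To see this, consider its Dirac operator on spinors which are $O(e^{-\lambda_0t+\eta|t|})$ at both ends, for small $\eta>0$. This operator has complex index $1$, because the moduli space from $\fa_0$ to $\fa_0$ has dimension zero. A non-zero element of its kernel gives a reducible solution from $\fa_i$ to $\fa_j$ with $i\leq0\leq j$, lying in a regular moduli space of dimension $2(i-j)$. Hence $i=j=0$, and the kernel is a single complex line.

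Fix $A$, let $c$ be its cycle, and let $x=(A,0,\phi)$ be the closed solution glued from $c$. It has exponent $\tau_0=\lambda_0T+o(T)>0$, and it has sign $\epsilon(c)$ by Lemma~\ref{lem:local}. Let $\beta$ be a function increasing from $0$ to $1$ along the neck. Conjugating the perturbed Dirac operator of $A$ by $e^{\tau\beta}$ gives a family $D_\tau$ of real operators of index zero on $X_T$, all compact perturbations of $D_0$. Lines in $\ker D_\tau$ correspond to closed solutions over $A$ with exponent $\tau$.

By Proposition~\ref{prop:compact} and Lemma~\ref{lem:glue1}, a closed solution over $A$ with exponent in $[0,\tau_0]$ is glued from a cycle of type (r) over the same downstairs solution. That cycle is based at some $\fa_i$ with $i\geq0$, and the exponent is $\lambda_iT+o(T)$. So $i=0$ and the solution is $x$. Therefore
\[
D_\tau\text{ is invertible for }0\leq\tau<\tau_0,\qquad \ker D_{\tau_0}=\R\phi,
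\]
where we now regard $\phi$ as a unit spinor on $X_T$. In particular $A$ is non-degenerate.

It remains to show that $A$ and $x$ have the same sign. Both linearizations are block triangular with the same invertible connection block, which we discard. Up to terms which do not affect these linearizations, closed solutions are then the zeros of
\[
(s,\psi,\tau)\longmapsto(D_\tau\psi,\ s\tau),\qquad\|\psi\|=1.
\]
Write tangent vectors at $\psi=\phi$ as $(v,\dot\tau)$ with $v=\dot s\phi+\dot\psi$, and let $\Pi$ be the projection onto $\phi^\perp$. The derivative is
\[
(v,\dot\tau)\longmapsto\big(D_\tau\Pi v+\dot\tau\,D'_\tau\phi,\ \ \tau\langle v,\phi\rangle+s\dot\tau\big).
\]
These operators are compact perturbations of $D_0\oplus1$. At $\tau=0$ and $s>0$, the second component eliminates $\dot\tau$ with a positive coefficient, and what remains is the Dirac equation in polar coordinates. So the orientation for which $A$ is positive is the one induced by the invertible operator $D_0\oplus1$. By the invertibility above, it is also induced by $D_{\tau_0-\eta}\oplus1$ for small $\eta>0$.

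Let $a$ be the component of $D'_{\tau_0}\phi$ in $\coker D_{\tau_0}\cong\R$. Reduce to the kernel and cokernel of $D_{\tau_0}$, together with the extra copy of $\R$. The derivative at $x$ and the operator $D_{\tau_0-\eta}\oplus1$ become, respectively,
\[
\begin{pmatrix}0&a\\ \tau_0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-a\eta+O(\eta^2)&0\\0&1\end{pmatrix}.
\]
We have $a\neq0$ because $x$ is non-degenerate. Since $\tau_0>0$, the two determinants have the same sign.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:knots} and \ref{thm:general}}

Fix $g$ and take $T$ large. By Proposition~\ref{prop:compact}, each irreducible real solution for $\ft+g$ lies near a cycle in $\cI$ of class $g$. By Lemma~\ref{lem:local}, the solutions near $c$ have signed count $\epsilon(c)$, and each occurs twice in the framed moduli space. Adding the reducibles by Proposition~\ref{prop:reducibles}, we find
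\[
\deg(\tX,\ft+g)=\sum_{c\in\cR,\ g_c=g}\epsilon(c)+2\sum_{c\in\cI,\ g_c=g}\epsilon(c).
\]
The right side does not depend on $T$ or $\chi$, and it vanishes for all but finitely many $g$. Multiply by $\chi(g)$, sum over $g$, and apply Proposition~\ref{prop:algebra}. This proves Theorem~\ref{thm:general}.

For Theorem~\ref{thm:knots}, take $\ft=\ft_0$ and average over the characters of the finite group $G$. This gives $\deg(\tX,\ft_0)=|G|^{-1}\sum_\chi L(\chi)$. Let $\T=H^1(Y;\R)/H^1(Y;\Z)$. For a perturbation coming from a Morse function on $\T$, the index filtration gives a spectral sequence converging to $\HMbar(Y,\fs;\Gamma_\chi)$ with
\begin{equation}\label{eq:E2}
E^2=H_*(\T;\C_\chi)\otimes\C[U,U^{-1}];
\end{equation}
see \cite[\S\S33.3, 35.1]{km}. This vanishes for $\chi\neq1$, so the first term of \eqref{eq:L} occurs only for the trivial character. \qed

\begin{remark}\label{rmk:recover}
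Suppose $b_1(Y)=0$. Then $G=0$ and $K$ is a line in even degree. With the canonical homology orientation, $W_*=1$ on $K$ \cite[Lemma~3.3]{lrs}, and $\jmath_*$ acts on $K$ by a sign $\varepsilon$. So $|\deg(\tX)|=|\varepsilon+2\Tr(\jmath_*W_*\mid HM)|$.

Now apply Theorem~\ref{thm:general} to $S^1\times Y$ with the product metric and no perturbation. Real solutions are constant flow lines at critical points fixed by $\jmath$, so the only one is the reducible. It is non-degenerate because $j$ commutes with the Dirac operator and has no real eigenvalue. Hence $\varepsilon+2\Tr(\jmath_*\mid HM)=\pm1$. Choosing the global sign of $\jmath_*$ to make this $+1$ and eliminating $\varepsilon$ gives \eqref{eq:kuhrman}.
\end{remark}

\section{Examples}\label{sec:examples}

Let $X$ be the mapping torus of a diffeomorphism $\varphi$ of $Y$, and suppose that $X$ is a homology $S^1\times S^3$. Let $B=(\varphi^*)^{-1}$, acting on $H^1(Y;\Z)=H_1(\T;\Z)$. Then $G=\coker(1+B)$.

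For trivial coefficients, the page \eqref{eq:E2} is free of rank one over $\Lambda^*H_1(Y;\C)\otimes\C[U,U^{-1}]$, generated by the fundamental class of $\T$. The map $F$ is a filtered automorphism defined over $\Z$, so it sends this generator to plus or minus itself. It intertwines the module structure with the substitutions $\gamma\mapsto-\varphi_*\gamma$ and $U\mapsto-U$. Therefore, up to one overall sign,
\begin{equation}\label{eq:action}
F\text{ acts on }H_p(\T)\otimes U^{-k}\text{ by }(-1)^k\Lambda^p(-B).
\end{equation}
We call $k$ the \emph{level}, and we normalize gradings so that this summand has degree $p+2k$.

\begin{proof}[Proof of Corollary \ref{cor:cs}]
Put $D=\det(1+A)=\det(1+B)=2+\tr B+\tr B^{-1}$. Here $G=H^2(X;\ell)$ has order $|D|$.

We use the Floer complex of the flat torus from \cite[\S37]{km}; see also \cite[ch.~4]{flin}. There are no irreducible critical points, and there are eight towers, lying over the critical points of a standard Morse function on $\T$. Their boundary-stable points are those of level $k\geq0$, except that the point $x_0$ of level zero over the minimum is boundary-unstable. The differential $\bar\partial$ is the Morse differential in each level, plus a term from the maximum at level $k$ to the minimum at level $k+1$. With integer coefficients the latter is $\pm1$.

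The only boundary-unstable point hit by $\bar\partial^s_u$ is $x_0$. The map $\partial^u_s$ vanishes on $x_0$, since there is no boundary-stable point of degree zero. So $\check C=C'/\langle x_0\rangle$, where $C'\subset\bar C$ is the subcomplex spanned by the levels $k\geq0$.

With trivial coefficients we get $HM=0$ and $K=H_1(\T)\oplus H_2(\T)$ in level zero. By \eqref{eq:action},
\[
L(1)=\pm(\tr B+\tr\Lambda^2B)=\pm(D-2).
\]

Next use coefficients in $R=\Z[H^1(Y;\Z)]$, with augmentation ideal $\fm$. Each level of $C'$ has the homology of the universal cover of $\T$, namely $R/\fm$ in its lowest degree. It follows that $H_1(\check C;R)\cong\fm$. It also follows that $C'$ becomes acyclic after localizing at any prime not containing $\fm$. Thus for $\chi\neq1$ we have $\HMto(Y,\fs;\Gamma_\chi)=\fm\otimes_\chi\C\cong\C$, and this is also the reduced group.

The diffeomorphism and conjugation act on $\fm$ by an automorphism which is semilinear over the automorphism $\theta$ of $R$ induced by $-B$. Since $R$ is a normal Noetherian domain, every linear automorphism of a non-zero ideal is multiplication by a unit. Our automorphism is therefore $y\mapsto\pm u\,\theta(y)$ for some $u\in H^1(Y;\Z)$. Characters of $G$ are $\theta$-invariant, so $F=\pm\chi(u)$ and $|L(\chi)|=2$.

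Theorem~\ref{thm:general} and Parseval's identity now give
\[
\sum_{g\in G}\deg(\tX,\ft_0+g)^2=\frac{(D-2)^2+4(|D|-1)}{|D|}=\begin{cases}|G|&\text{if }D>0,\\ |G|+8&\text{if }D<0.\end{cases}
\]
All the degrees are odd. So they all equal $\pm1$, apart from exactly one which equals $\pm3$ when $D<0$. Conjugate structures have the same $|\deg|$, so the exceptional one is the self-conjugate structure $\ft_0$.
\end{proof}

If $\det(A-1)=1$, then $D=2\tr A+1$, so $|\deg|=3$ exactly when $\tr A<0$. Every integer occurs as the trace for a Cappell--Shaneson knot in the standard 4-sphere \cite{akbulut}. In this example $\cI$ consists entirely of cycles of type (b), so the agreement with \cite{kpt} for $D=-1$ is an independent check on the obstructed gluing.

\begin{proof}[Proof of Corollary \ref{cor:mirror}]
Let $Y$ be the circle bundle over $T^2$ with Euler number one. Its fundamental group is the free two-step nilpotent group on two generators. The matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ lifts to an automorphism of this group, which extends to the Heisenberg Lie group with Jacobian $(-1)^2=1$. We obtain an orientation-preserving diffeomorphism $\varphi$ of $Y$ with $\det B=-1$ and $\tr B=\pm1$.

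Both $1-B$ and $1+B$ are invertible over $\Z$. So the mapping torus $X_\varphi$ is a homology $S^1\times S^3$, and $G=0$. Surgery on a section gives a homology sphere whose fundamental group is a quotient of $\pi_1Y$, hence nilpotent and perfect, hence trivial. Thus $X_\varphi$ is the surgery on a fibered 2-knot in a homotopy 4-sphere. Note that $-X_\varphi\cong X_{\varphi^{-1}}$.

For either orientation of $Y$, the group $HF^+(Y,\fs)$ is a sum of four towers, two beginning in some degree $n$ and two in degree $n+1$, with no reduced part. This is the calculation for $(0,0,\pm1)$-surgery on the Borromean rings in \cite[\S8]{os}. The same then holds for $\HMto(Y,\fs)$, by the isomorphism of relatively graded $\Z[U]$-modules in \cite{klt}. The spectral sequence \eqref{eq:E2} collapses because $\dim\T=2$, so $\HMbar$ has rank two in each degree. Hence $HM=0$ and $K\cong\HMbar_n\oplus\HMbar_{n+1}$.

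By \eqref{eq:action}, the contribution of degree $2k$ to the Lefschetz number is $(-1)^k(1-\det B)=2(-1)^k$, and that of degree $2k+1$ is $(-1)^k\tr B$. Theorem~\ref{thm:knots} gives
\[
|\deg(\tX_\varphi)|=|2+\eta\tr B|,
\]
where the sign $\eta$ depends only on $n$, and so only on the oriented manifold $Y$. Replacing $\varphi$ by $\varphi^{-1}$ replaces $\tr B$ by $\tr B^{-1}=-\tr B$. The two orientations of $X_\varphi$ therefore give the values $3$ and $1$, in some order.
\end{proof}

\end{document}
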